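\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bs}{\boldsymbol}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Haantjes Torsions and Integrability in $2+1$ Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37K10, 53A45, 35L60, 14H70}

\begin{abstract}
We prove a tensorial criterion for the integrability, by hydrodynamic reductions, of $n$-component systems $u_t=\bs A(u)u_x+\bs B(u)u_y$. Suppose that the dispersion curve is irreducible and $n\geq 4$ or, more generally, that it is reduced and all of its components have degree at least four. Then the system is integrable if and only if the operators $(k\bs I-\bs B)^{-1}(\bs A-l\bs I)$ have zero Haantjes torsion and are semi-Hamiltonian. For systems of conservation laws, the Haantjes condition alone is necessary and sufficient.

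The Haantjes condition is also sufficient, without conservation laws, for every irreducible dispersion curve which is not rational or has degree at least six. Two explicit systems show that the bound four cannot be lowered, and that the semi-Hamiltonian condition cannot be omitted in general.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The torsions introduced by Nijenhuis \cite{Nij} and Haantjes \cite{Haa} decide whether an operator field with simple spectrum can be diagonalized by a change of coordinates, and they do so without any computation of eigenvalues. One of their main applications concerns systems of hydrodynamic type $u_t=\bs L(u)u_x$. Tsarev's generalized hodograph method \cite{Tsa} integrates such a system when it is diagonalizable and semi-Hamiltonian. The first property is detected by the Haantjes torsion $\mathcal H_{\bs L}$, the second by a tensor $\mathcal P_{\bs L}$ found by Pavlov, Svinolupov and Sharipov \cite{PSS}. In $1+1$ dimensions, this kind of integrability can therefore be read off two tensors.

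Recent work has extended the geometry of the Haantjes torsion to non-semisimple operators \cite{TT,BKM1} and has clarified its relation with symmetries \cite{BKM2,AL}. In the introduction of \cite{TT}, Tempesta and Tondo point to a further problem: to find tensor conditions on two operators $\bs A$, $\bs B$, not necessarily commuting, which ensure the integrability of the $(2+1)$-dimensional system
\begin{equation}\label{eq:system}
u_t=\bs A(u)u_x+\bs B(u)u_y, \qquad u=(u^1,\dots,u^n).
\end{equation}

The standard notion of integrability for \eqref{eq:system} is due to Ferapontov and Khusnutdinova \cite{FK1}: for every $N$, the system must have a family of $N$-component hydrodynamic reductions depending on $N$ arbitrary functions. The same authors found a tensorial \emph{necessary} condition \cite{FK3}. The travelling waves of \eqref{eq:system}, that is, the solutions with $u_t=ku_y+lu_x$ for constant $k,l$, are governed by the $(1+1)$-dimensional system
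\begin{equation}\label{eq:Lkl}
u_y=\bs L_{k,l}\,u_x,\qquad \bs L_{k,l}:=(k\bs I-\bs B)^{-1}(\bs A-l\bs I).
\end{equation}
If \eqref{eq:system} is integrable, all the operators $\bs L_{k,l}$ have zero Haantjes torsion. It is stressed in \cite{FK3} that this condition is not sufficient, even when the systems \eqref{eq:Lkl} are also semi-Hamiltonian. Accordingly, the Haantjes test has served to discard systems or to select candidates \cite{FMS,BHM}, whose integrability then has to be established by other means. The general descriptions of integrability in \cite{OS1,Ode,Cal} are phrased in terms of characteristic directions. We are not aware of any general converse to the Haantjes test.

This paper has two purposes.

The first is to prove such a converse. Its hypothesis concerns only the \emph{dispersion curve} $\det(\mu\bs I-\bs A-\lambda\bs B)=0$, a plane curve of degree $n$. We assume that this curve is reduced and that each of its components has degree at least four. This is the case, in particular, whenever $n\geq4$ and the dispersion relation is irreducible. Arbitrary singularities are allowed. Our main result, Theorem \ref{th:main}, states that
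\[
\text{\eqref{eq:system} is integrable}\quad\Longleftrightarrow\quad
\mathcal H_{\bs L_{k,l}}=0\ \text{ and }\ \mathcal P_{\bs L_{k,l}}=0\ \text{ for all }k,l .
\]
In other words, \emph{the system is integrable if and only if its travelling wave reductions are}. This answers the question of \cite{TT} for this class of systems. For systems of conservation laws the second tensor is not needed (Corollary \ref{cor:cons}). Nor is it needed when the dispersion curve is irreducible and either $n\geq 6$ or the curve is not rational (Theorem \ref{th:alone}). In these cases integrability is a condition of first order on $\bs A$ and $\bs B$.

The second purpose is to determine the limits of the criterion. Example \ref{ex:three} is a system of three conservation laws, with irreducible dispersion curve, for which both tensors vanish and which is not integrable. Hence the bound four is optimal. Example \ref{ex:four} shows that for $n=4$ the second tensor cannot be omitted. Whether it can be omitted for a rational curve with $n=5$ is left open.

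The proof rests on one structural fact, Proposition \ref{pr:form}. When the Haantjes torsions vanish, the obstruction to integrability at a point $r$ of the dispersion curve is a symmetric bilinear form on the tangent space, \emph{of rank at most two}. If $r$ lies on a component of degree $d$, the semi-Hamiltonian property forces this form either to vanish or to have rank at least $d-1$.

\section{Preliminaries on Haantjes geometry and dispersion curves}

In what follows $M$ is a domain of $\mathbb C^n$ and all tensors are holomorphic. Real-analytic systems are included by complexification. Our statements are local, near a generic point of $M$. ``Generic'' means outside a nowhere dense analytic subset.

\subsection{The two tensors}

\begin{definition}
The Nijenhuis and Haantjes torsions of an operator $\bs L$ are
\begin{align*}
\mathcal T_{\bs L}(X,Y)&=\bs L^2[X,Y]+[\bs LX,\bs LY]-\bs L[X,\bs LY]-\bs L[\bs LX,Y],\\
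\mathcal H_{\bs L}(X,Y)&=\bs L^2\mathcal T_{\bs L}(X,Y)+\mathcal T_{\bs L}(\bs LX,\bs LY)-\bs L\mathcal T_{\bs L}(X,\bs LY)-\bs L\mathcal T_{\bs L}(\bs LX,Y).
\end{align*}
\end{definition}

Let $\bs L$ have distinct eigenvalues $\lambda_i$, with eigenvector fields $X_i$. We shall use three classical results.

\begin{enumerate}
\item[(F1)] One has $\mathcal H_{\bs L}=0$ if and only if $[X_i,X_j]\in\langle X_i,X_j\rangle$ for all $i,j$. Equivalently, $\bs L$ is diagonal in some local coordinates $R^1,\dots,R^n$, called Riemann invariants \cite{Nij,Haa}.
\item[(F2)] In that case, $\bs L$ is called \emph{semi-Hamiltonian} if, with $\partial_i=\partial/\partial R^i$,
\begin{equation}\label{eq:semiham}
\partial_m\frac{\partial_j\lambda_i}{\lambda_j-\lambda_i}=\partial_j\frac{\partial_m\lambda_i}{\lambda_m-\lambda_i}\qquad\text{for distinct }i,j,m .
\end{equation}
There is an explicit tensor $\mathcal P_{\bs L}$, polynomial in the components of $\bs L$ and their derivatives in arbitrary coordinates, which for such an $\bs L$ vanishes if and only if \eqref{eq:semiham} holds (\cite{PSS}; see also the Appendix of \cite{FK3}). Its formula will not be needed.
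\item[(F3)] If $\mathcal H_{\bs L}=0$ and $u_y=\bs Lu_x$ has $n$ conservation laws with functionally independent densities, then $\bs L$ is semi-Hamiltonian \cite{Sev}.
\end{enumerate}

For the system \eqref{eq:system} we consider the conditions
\begin{align}
\mathcal H_{\bs L_{k,l}}&=0\qquad\text{for all }k,l, \tag{H}\label{eq:H}\\
\mathcal P_{\bs L_{k,l}}&=0\qquad\text{for all }k,l, \tag{S}\label{eq:S}
\end{align}
wherever $k\bs I-\bs B$ is invertible. Both tensors are rational in $k,l$. Thus it is enough to test generic values of $k,l$, and each condition amounts to finitely many polynomial identities in $\bs A$, $\bs B$ and their derivatives.

\subsection{The dispersion curve}

The symbol of \eqref{eq:system} is $\sigma(\xi)=\xi_t\bs I-\xi_x\bs A-\xi_y\bs B$, and the dispersion curve at $u$ is
\[
\Gamma_u=\{\xi\in\PP^2:\ \det\sigma(\xi)=0\}.
\]
\emph{We assume throughout that $\Gamma_u$ is reduced and contains no line.} Components are understood over $\mathbb C$, and the genus of a component is that of its normalization. We mostly use the affine chart $\xi=(1,\lambda,\mu)$ and write $z=(\lambda,\mu)$.

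Near a smooth point, choose a parametrization $z_p=z(p,u)$ of $\Gamma_u$. The letter $p$ denotes both the point and its local parameter, and a prime denotes $\partial/\partial p$. The matrix $\sigma_p:=\sigma(1,z_p)$ has corank one. Let $X_p=X(p,u)\in T_uM$ span its kernel, and let the row $Y_p$ span its left kernel. By the formula for the derivative of a determinant,
\begin{equation}\label{eq:tangent}
Y_p\,\sigma(\xi)\,X_p=0\quad\text{is the equation of the tangent line at }p .
\end{equation}

A line is \emph{transversal} if it meets $\Gamma_u$ in $n$ distinct points. By biduality, the tangent line at a generic point $r$ has contact of order two at $r$ and meets $\Gamma_u$ transversally in $n-2$ further smooth points. We call them the \emph{residual points} of $r$.

\begin{lemma}\label{lm:basis}
\begin{enumerate}
\item[(i)] If $p_1,\dots,p_n$ are the points of $\Gamma_u$ on a transversal line, the vectors $X_{p_i}$ form a basis of $T_uM$.
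\item[(ii)] If $r$ is generic, with residual points $p_1,\dots,p_{n-2}$, then $X_r,X_r',X_{p_1},\dots,X_{p_{n-2}}$ form a basis of $T_uM$.
\item[(iii)] For distinct smooth points $p,q$, the vectors $X_p,X_q$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a line spanned by $\zeta$ and by $\eta\notin\Gamma_u$. Its points on $\Gamma_u$ correspond to the distinct eigenvalues of $\sigma(\eta)^{-1}\sigma(\zeta)$, and the vectors $X_p$ are the corresponding eigenvectors. This gives (i) and (iii). For the tangent line at $r$, take $\zeta=(1,z_r)$. Differentiating $\sigma_rX_r=0$, we see that $\sigma(\eta)^{-1}\sigma_rX_r'$ is a nonzero multiple of $X_r$. So $X_r,X_r'$ form a Jordan chain, and (ii) follows.
\end{proof}

We shall meet functions $G(p)$ on the smooth part of $\Gamma_u$ which are proportional to the chosen normalization of $X_p$. Such a function will be called \emph{regular} at a point $s\in\Gamma_u$ if, near $s$,
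\[
G(p)=\varphi(z_p)X_p ,
\]
where $\varphi$ is a row vector, holomorphic on a neighbourhood of $s$ in the plane. If $G$ depends on $u$ or on other parameters, $\varphi$ is required to be holomorphic in them too. At a smooth point, regular simply means holomorphic. The next lemma is standard in the theory of determinantal curves (cf.\ \cite{Bea}).

\begin{lemma}\label{lm:sections}
If $G$ is regular at every point of the projective curve $\Gamma_u$, then $G(p)=\alpha(X_p)$ for a constant covector $\alpha\in T_u^*M$.
\end{lemma}

\begin{proof}
Right multiplication by $\sigma$ defines an exact sequence of sheaves on $\PP^2$,
\begin{equation}\label{eq:sheaf}
0\longrightarrow\mathcal O(-1)^n\longrightarrow\mathcal O^n\longrightarrow\mathcal L\longrightarrow0 .
\end{equation}
Suppose that $\varphi(z_p)X_p\equiv0$ near a point. The columns of the adjugate matrix $\operatorname{adj}\sigma_p$ are multiples of $X_p$, and $\Gamma_u$ is reduced. Hence $\varphi\operatorname{adj}\sigma=(\det\sigma)\psi$ with $\psi$ holomorphic, that is, $\varphi=\psi\sigma$. The local rows representing $G$ therefore glue to a global section of $\mathcal L$. It comes from a constant row, because $H^1(\PP^2,\mathcal O(-1))=0$.
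\end{proof}

\section{Hydrodynamic reductions}

In this section we express integrability, and the conditions \eqref{eq:H} and \eqref{eq:S}, in terms of functions on the dispersion curve. We use the language of Gibbons--Tsarev systems \cite{GT,OS1}.

\subsection{The equations of a reduction}

Let $\wedge$ denote the determinant of two plane vectors, and put
\[
T_p(q):=z_p'\wedge(z_q-z_p).
\]
This function vanishes exactly when $q$ lies on the tangent line at $p$. Otherwise, there are unique scalars $f_{pq}$, $a_{pq}$ such that
\begin{equation}\label{eq:fa}
X_qz_p+f_{pq}\,z_p'=a_{pq}\,(z_q-z_p).
\end{equation}
Here the vector field $X_q$ acts on $u$, the parameter $p$ being kept fixed. Explicitly,
\begin{equation}\label{eq:faexpl}
f_{pq}=\frac{(z_q-z_p)\wedge X_qz_p}{T_p(q)},\qquad a_{pq}=\frac{z_p'\wedge X_qz_p}{T_p(q)} .
\end{equation}
On functions of $u$ and of points $p,r,\dots$ other than $q$, define
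\[
D_q:=X_q+f_{pq}\,\partial_p+f_{rq}\,\partial_r+\cdots .
\]
Thus $D_q$ moves $u$ along $X_q$, and moves every other point along the line joining it to $q$. This description does not involve the affine chart or the local parameters.

An $N$-component \emph{hydrodynamic reduction} of \eqref{eq:system} consists of two commuting systems
\[
R^i_y=\lambda_i(R)R^i_x,\qquad R^i_t=\mu_i(R)R^i_x,\qquad i=1,\dots,N,
\]
and of a map $u(R)$ which sends their common solutions to solutions of \eqref{eq:system}. Put $z_i=(\lambda_i,\mu_i)$. The condition on $u(R)$ is $\sigma(1,z_i)\partial_iu=0$, and commutativity means that $\partial_jz_i$ is parallel to $z_j-z_i$ for $j\neq i$ \cite{Tsa,FK1}. Writing $z_i=z_{p_i}$, we obtain
\begin{equation}\label{eq:red}
\partial_iu=w_iX_{p_i},\qquad \partial_jp_i=w_jf_{p_ip_j}\quad(j\neq i),
\end{equation}
for some functions $w_i$.

\begin{definition}[\cite{FK1}]\label{df:int}
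The system \eqref{eq:system} is integrable if, for every $N$, for generic $u_0$ and for generic points $p_1,\dots,p_N$ on any components of $\Gamma_{u_0}$, the equations \eqref{eq:red} have local solutions through these data with $p_i$ and $w_i\neq0$ arbitrarily prescribed along the $R^i$-axis.
\end{definition}

Up to reparametrization of the $R^i$, the reductions then depend on $N$ functions of one variable. The equality $\partial_j\partial_iu=\partial_i\partial_ju$ requires the existence of scalars $h_{pq}$ such that, componentwise in the coordinates $u$,
\begin{equation}\label{eq:bracket}
D_qX_p-h_{pq}X_p=D_pX_q-h_{qp}X_q .
\end{equation}
When \eqref{eq:bracket} holds, that equality reduces to
\begin{equation}\label{eq:w}
\partial_jw_i=-h_{p_ip_j}w_iw_j\quad(j\neq i).
\end{equation}
The following statement is essentially Theorem 2 of \cite{FK3}.

\begin{proposition}\label{pr:FK}
Condition \eqref{eq:H} is equivalent to the validity of \eqref{eq:bracket} for generic $u,p,q$.
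\end{proposition}

\begin{proof}
For generic $k,l$, the line $\mu=k\lambda+l$ meets $\Gamma_u$ in distinct points $p_1(u),\dots,p_n(u)$. On this line $\sigma=(k\bs I-\bs B)(\lambda\bs I-\bs L_{k,l})$. So $\bs L_{k,l}$ has the simple eigenvalues $\lambda(p_i)$, with eigenvector fields $X_i=X(p_i(u),u)$. The point $p_i(u)$ stays on a fixed line through $p_j(u)$, whence $X_j(p_i)=f_{p_ip_j}$ by \eqref{eq:fa}. Therefore
\[
[X_j,X_i]=D_{p_j}X_{p_i}-D_{p_i}X_{p_j}.
\]
A generic pair of points of $\Gamma_u$ spans a generic line, so the claim follows from (F1).
\end{proof}

\begin{remark}
Since \eqref{eq:bracket} does not depend on the affine chart, \eqref{eq:H} is equivalent to the vanishing of the Haantjes torsion of all the operators $\sigma(\eta)^{-1}\sigma(\zeta)$. In particular, it implies that $\bs A$ and $\bs B$ generate a Haantjes vector space in the sense of \cite{TT}.
\end{remark}

\subsection{The compatibility conditions}

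Assume \eqref{eq:H}. Attach a variable $w_p$ to each point $p$ under consideration, and let $\DD_q$ be the derivation suggested by \eqref{eq:red} and \eqref{eq:w}:
\[
\DD_qu=w_qX_q,\qquad \DD_qp=w_qf_{pq},\qquad \DD_qw_p=-h_{pq}w_pw_q\qquad(p\neq q).
\]
We shall never need to apply $\DD_q$ to $q$ or $w_q$. If $G$ is proportional to the normalization of $X_p$, as are $X_p$, $f_{rp}$, $a_{rp}$ and $h_{rp}$, we write
\[
\nabla_qG:=D_qG-h_{pq}G,\qquad\text{so that}\qquad \DD_q(w_pG)=w_pw_q\nabla_qG .
\]
Then \eqref{eq:bracket} reads $\nabla_qX_p=\nabla_pX_q$, or $[\DD_q,\DD_p]u=0$. Define
\begin{equation}\label{eq:Phi}
\Phi(r;p,q):=\nabla_qf_{rp}-\nabla_pf_{rq},\qquad \Psi(r;p,q):=\nabla_qh_{rp}-\nabla_ph_{rq}.
\end{equation}
On functions of $u,r,w_r$ we have
\begin{equation}\label{eq:comm}
[\DD_q,\DD_p]=w_pw_q\big(\Phi\,\partial_r-\Psi\,w_r\partial_{w_r}\big).
\end{equation}
Thus $\Phi(r;p,q)\partial_r$ is an intrinsically defined vector field along $\Gamma_u$. It is skew-symmetric in $p,q$ and proportional to the normalizations of $X_p$ and $X_q$.

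Apply \eqref{eq:comm} to $w_rX_r$ and sum over the cyclic permutations of $p,q,r$. Since $\DD_p(w_rX_r)=\DD_r(w_pX_p)$, the terms on the left cancel in pairs. We get the Jacobi identity
\begin{equation}\label{eq:Jacobi}
\sum_{\mathrm{cyc}}\big(\Phi(r;p,q)X_r'-\Psi(r;p,q)X_r\big)=0 .
\end{equation}

\begin{proposition}\label{pr:int}
Suppose that every component of $\Gamma_u$ has degree at least three. Then \eqref{eq:system} is integrable if and only if \eqref{eq:H} holds and $\Phi\equiv0$.
\end{proposition}

\begin{proof}
Reductions with $N=2$ give \eqref{eq:bracket}, and those with $N=3$ give $\Phi=0$.

Conversely, let \eqref{eq:H} hold and $\Phi=0$. A transversal line contains three distinct points on any three prescribed components, equal or not. By Lemma \ref{lm:basis}(i), the vectors $X_p,X_q,X_r$ are thus generically independent, and \eqref{eq:Jacobi} yields $\Psi=0$. Now all the cross-derivative conditions of \eqref{eq:red} and \eqref{eq:w} involve only derivatives prescribed by these equations, and they hold identically. By Darboux's theorem \cite[Livre III, Ch.~I]{Dar}, such a system has a local solution for which each unknown is arbitrarily given on the coordinate subspace of the variables in which its derivatives are not prescribed. These are the data of Definition \ref{df:int}.
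\end{proof}

We can now locate the semi-Hamiltonian condition inside $\Phi$. Put
\[
\Delta(r;p,q):=(z_p-z_r)\wedge(z_q-z_r),\qquad \kappa(r;p,q):=\frac{\Phi(r;p,q)}{\Delta(r;p,q)} .
\]
The function $\kappa$ is symmetric in $p,q$. By a \emph{collinear triple} we mean three distinct points of the affine curve which lie on a transversal line.

\begin{lemma}\label{lm:kappa}
Assume \eqref{eq:H}. Then $\kappa$ is holomorphic at collinear triples; in particular, $\Phi$ vanishes there. Condition \eqref{eq:S} holds if and only if $\kappa$ vanishes at all collinear triples.
\end{lemma}

\begin{proof}
Set
\[
E(r;p,q):=\nabla_qa_{rp}-a_{rp}a_{pq}-a_{rq}a_{qp}+a_{rp}a_{rq}.
\]
Applying \eqref{eq:comm} to $z_r$ (see Appendix \ref{app:E}), we find
\begin{equation}\label{eq:E}
\Phi(r;p,q)\,z_r'=E(r;p,q)(z_p-z_r)-E(r;q,p)(z_q-z_r).
\end{equation}
Taking the determinant with $z_q-z_r$ gives $\kappa(r;p,q)T_r(q)=E(r;p,q)$. At a collinear triple none of the denominators in \eqref{eq:faexpl} vanishes, which proves the first assertion.

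The quadratic part of $E$ is symmetric in $p,q$. Hence
\begin{equation}\label{eq:kappaS}
\nabla_qa_{rp}-\nabla_pa_{rq}=\kappa(r;p,q)\;z_r'\wedge(z_q-z_p).
\end{equation}
By the proof of Proposition \ref{pr:FK}, the equations \eqref{eq:red} and \eqref{eq:w} hold in the Riemann invariants of $\bs L_{k,l}$, where $p_1,\dots,p_n$ are the points on the line $\mu=k\lambda+l$. By \eqref{eq:fa}, $\partial_j\lambda_i/(\lambda_j-\lambda_i)=w_ja_{p_ip_j}$. So \eqref{eq:semiham} says that the left-hand side of \eqref{eq:kappaS} vanishes at the triples on this line. The last factor in \eqref{eq:kappaS} is nonzero by transversality. The second assertion follows from (F2) and continuity.
\end{proof}

\section{The obstruction to integrability as a bilinear form}

So far, our considerations have been local on the dispersion curve. We now study $\Phi$ on the whole projective curve. Condition \eqref{eq:H} is assumed throughout this section. Since $\Phi$ is intrinsic, points at infinity are treated by changing the affine chart.

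\subsection{Behaviour at smooth points}

\begin{lemma}\label{lm:smooth}
\begin{enumerate}
\item[(i)] $\Phi(r;p,q)$ is holomorphic at all triples of distinct smooth points.
\item[(ii)] At a generic point of the diagonal $p=r$, it has at most a simple pole.
\item[(iii)] At a generic point of the diagonal $p=q$, it is holomorphic and vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $p\neq q$, the poles of $f_{pq}$ lie on the hypersurface $T_p(q)=0$. This hypersurface has finite fibres over $(u,p)$. So, at a generic point of any of its components, $p$ is generic and $q$ is a residual point of $p$. There $T_q(p)\neq0$, and $f_{qp}$ is holomorphic. By \eqref{eq:bracket},
\[
[X_q,X_p]+f_{pq}X_p'-f_{qp}X_q'\in\langle X_p,X_q\rangle ,
\]
where the bracket is taken at fixed $p,q$. The vectors $X_p,X_p',X_q$ are independent by Lemma \ref{lm:basis}(ii), so $f_{pq}$ is holomorphic at this point. A meromorphic function without polar hypersurfaces is holomorphic. Thus $f_{pq}$ is holomorphic at all pairs of distinct smooth points. The same is true of $h_{pq}$, by \eqref{eq:bracket} and Lemma \ref{lm:basis}(iii).

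(ii) The function $T_r(p)$ has a zero of order two at $p=r$. By \eqref{eq:faexpl}, $f_{rp}=c/(r-p)$ with $c$ holomorphic. A double pole of $\Phi$ can only come from the terms $f_{rq}\partial_rf_{rp}+f_{pq}\partial_pf_{rp}$. Up to a simple pole, they equal
\[
c\,\frac{f_{pq}-f_{rq}}{(r-p)^2},
\]
and the numerator vanishes at $p=r$.

(iii) Since $X_q$ and $X_q'$ are independent, we may choose the normalization and the local parameter near $q$ so that two components of $X_p$ are $1$ and $p$. The corresponding components of \eqref{eq:bracket} give
\[
h_{pq}=h_{qp}=\frac{f_{pq}-f_{qp}}{p-q}.
\]
Write $F(p)=f_{rp}$ and $F[p,q]=(F(p)-F(q))/(p-q)$. Up to holomorphic terms, $\Phi$ equals
\[
f_{pq}\big(F'(p)-F[p,q]\big)-f_{qp}\big(F'(q)-F[p,q]\big).
\]
Both brackets vanish at $p=q$, where $f_{pq}$ and $f_{qp}$ have at most simple poles. So $\Phi$ is holomorphic, and it vanishes at $p=q$ by skew-symmetry.
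\end{proof}

\subsection{Behaviour at singular points}

The known integrable families \cite{OS2} typically have singular dispersion curves, so it is essential to control $\Phi$ at singular points. The next lemma does this for singularities of any type.

\begin{lemma}\label{lm:singular}
Let $s$ be a singular point of $\Gamma_u$.
\begin{enumerate}
\item[(i)] If $q$ is generic and $G(p)$ is regular at $s$, then so is $\nabla_qG(p)$.
\item[(ii)] For generic $r,q$, the function $p\mapsto\Phi(r;p,q)$ is regular at $s$.
\item[(iii)] For generic $p,q$, the vector field $\Phi(r;p,q)\partial_r$ is holomorphic on the normalization of each branch of $\Gamma_u$ at $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p$ vary near $s$. We call a vector regular if its components are. The tangent line at $q$ does not pass through $s$. This has two consequences. First, $f_{qp}$ and $a_{qp}$ are regular, by \eqref{eq:faexpl}. Second, by \eqref{eq:tangent}, the linear map
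\[
V\longmapsto(\sigma_qV,\;Y_q\sigma_pV)
\]
is injective at $z_p=s$, so it has a left inverse which is holomorphic in $z_p$ and in the parameters. Therefore \emph{a vector $V$ is regular as soon as $\sigma_qV$ and $Y_q\sigma_pV$ are regular}.

Put $Z=\nabla_qX_p=\nabla_pX_q$. Apply $D_q$ to $\sigma_pX_p=0$, and $D_p$ to $\sigma_qX_q=0$. Since $\sigma$ is affine in $z$, equation \eqref{eq:fa} gives
\begin{align}
\sigma_pZ+a_{pq}\,\sigma_qX_p+(X_q\sigma)_p\,X_p&=0,\label{eq:Z1}\\
\sigma_qZ+a_{qp}\,\sigma_pX_q+(X_p\sigma)_q\,X_q&=0,\label{eq:Z2}
\end{align}
where $X_q\sigma$ is obtained by differentiating the coefficients of $\sigma$. By \eqref{eq:Z2}, $\sigma_qZ$ is regular. Multiplying \eqref{eq:Z1} by $Y_q$ removes its middle term and shows that $Y_q\sigma_pZ$ is regular. Hence $Z$ is regular. Next, let $V=a_{pq}X_p$. Then $\sigma_qV$ is regular by \eqref{eq:Z1}, and $\sigma_pV=0$. Hence $a_{pq}X_p$ is regular as well. The claim now follows from
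\[
\nabla_q(\varphi X_p)=(X_q\varphi)X_p+\big((z_q-z_p)\cdot\partial_z\varphi\big)\,a_{pq}X_p+\varphi Z .
\]

(ii) We have
\[
\Phi=\nabla_qf_{rp}-X_pf_{rq}-f_{rp}\,\partial_rf_{rq}-f_{qp}\,\partial_qf_{rq}+h_{qp}f_{rq}.
\]
The functions $f_{rp}$ and $f_{qp}$ are regular, and so is $\nabla_qf_{rp}$ by (i). Finally, $h_{qp}$ is regular because $h_{qp}X_q=D_pX_q-Z$.

(iii) Let $r$ be a coordinate on the normalization of the branch, with $r=0$ over $s$. Normalize $X_r$ so that it is holomorphic and one of its components equals $1$. Let $\mathcal M$ be the space of restrictions to this branch of the functions regular at $s$. It consists of holomorphic germs and contains the local ring of the branch. In particular, it contains $1$ and $r^j$ for all large $j$.

By (i) and \eqref{eq:comm}, the operator $\Phi\partial_r-\Psi$ preserves $\mathcal M$. Applying it to $1$ and to $r^j$, we see that $\Psi$ is holomorphic and $\Phi$ is meromorphic. Suppose that $\Phi$ has a pole of order $m\geq1$. Then the operator lowers every positive order of vanishing by exactly $m+1$. Starting from $r^j$, with $j$ large and not divisible by $m+1$, we reach an element of $\mathcal M$ of negative order. This is a contradiction.
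\end{proof}

\subsection{The obstruction form}

We can now prove the structural result announced in the Introduction.

\begin{proposition}\label{pr:form}
Let $r$ be a generic point of a component $C$ of $\Gamma_u$. There is a symmetric bilinear form $\Omega_r$ on $T_uM$ such that
\begin{equation}\label{eq:Omega}
\Omega_r(X_p,X_q)=T_r(p)\,T_r(q)\,\kappa(r;p,q)
\end{equation}
for $p,q$ on arbitrary components of $\Gamma_u$. Moreover:
\begin{enumerate}
\item[(i)] $\operatorname{rank}\Omega_r\leq2$;
\item[(ii)] if $\Omega_r\neq0$, then $\Omega_r(X_p,X_p)\neq0$ for all but finitely many $p\in C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a generic point $q$, so that the line through $r$ and $q$ is transversal, and consider
\[
G(p)=\Phi(r;p,q)\,\frac{T_r(p)}{\Delta(r;p,q)} .
\]
The fraction is a ratio of two linear forms on $\PP^2$. Its denominator vanishes on $\Gamma_u$ only at the $n$ points of the line through $r$ and $q$, and these zeros are simple.

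We claim that $G$ is regular everywhere. Away from this line, the claim follows from Lemmas \ref{lm:smooth}(i) and \ref{lm:singular}(ii). At $p=q$ and at the $n-2$ points of the line other than $r$ and $q$, the function $\Phi$ vanishes, by Lemmas \ref{lm:smooth}(iii) and \ref{lm:kappa}. At $p=r$, the quotient $\Phi/\Delta$ has at most a double pole by Lemma \ref{lm:smooth}(ii), and $T_r$ has a double zero.

By Lemma \ref{lm:sections}, the right-hand side of \eqref{eq:Omega} is a linear form in $X_p$ for generic $q$. By symmetry, it is a linear form in $X_q$ for generic $p$. Expanding $X_q$ in a basis $X_{q_1},\dots,X_{q_n}$ with generic $q_i$, we conclude that it is given by a symmetric bilinear form $\Omega_r$.

Let $p$ be a residual point of $r$ and let $q$ be generic. Then $\Delta(r;p,q)\neq0$, the function $\Phi$ is finite by Lemma \ref{lm:smooth}(i), and $T_r(p)=0$. So $X_p$ lies in the kernel of $\Omega_r$. By Lemma \ref{lm:basis}(ii), $\Omega_r$ descends to a two-dimensional quotient of $T_uM$, with basis $X_r,X_r'$. This proves (i).

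If $\Omega_r\neq0$, its quadratic form is a product of two nonzero linear forms on this quotient. Neither of them vanishes on $X_p$ for all $p\in C$, since it would then vanish on both $X_r$ and $X_r'$. This proves (ii).
\end{proof}

\section{Integrability and a converse to the Haantjes test}

\subsection{Main Theorem}

We are now ready to show that the two tensors which govern integrability in $1+1$ dimensions govern it in $2+1$ dimensions as well.

\begin{theorem}\label{th:main}
Suppose that, for generic $u$, the dispersion curve of \eqref{eq:system} is reduced and each of its irreducible components has degree at least four. Then \eqref{eq:system} is integrable if and only if
\[
\mathcal H_{\bs L_{k,l}}=0\quad\text{and}\quad\mathcal P_{\bs L_{k,l}}=0\qquad\text{for all }k,l .
\]
In particular, this holds for every system with $n\geq4$ and irreducible dispersion relation.
\end{theorem}

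\begin{proof}
If the system is integrable, then \eqref{eq:H} holds and $\kappa\equiv0$, by Proposition \ref{pr:int}. Lemma \ref{lm:kappa} gives \eqref{eq:S}.

Conversely, assume \eqref{eq:H} and \eqref{eq:S}. Let $r$ be a generic point of a component $C$ of degree $d$, and suppose that $\Omega_r\neq0$. A generic line through $r$ is transversal and meets $C$ in $d-1$ further points $p_1,\dots,p_{d-1}$. Consider the Gram matrix
\[
\big(\Omega_r(X_{p_i},X_{p_j})\big)_{i,j=1}^{d-1}.
\]
Its off-diagonal entries vanish, by Lemma \ref{lm:kappa} and \eqref{eq:Omega}. Its diagonal entries are nonzero, by Proposition \ref{pr:form}(ii). Hence $\operatorname{rank}\Omega_r\geq d-1\geq3$, which contradicts Proposition \ref{pr:form}(i).

Thus $\Omega_r=0$ for generic $r$ on every component. Then $\Phi\equiv0$, and the system is integrable by Proposition \ref{pr:int}.
\end{proof}

The system \eqref{eq:system} is \emph{conservative} if it can be written as
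\[
F^0(u)_t+F^1(u)_x+F^2(u)_y=0,
\]
where the $F^a$ take values in $\mathbb C^n$ and $\rd F^0$ is invertible.

\begin{corollary}\label{cor:cons}
Under the hypothesis of Theorem \ref{th:main}, a conservative system is integrable if and only if $\mathcal H_{\bs L_{k,l}}=0$ for all $k,l$.
\end{corollary}

\begin{proof}
The system \eqref{eq:Lkl} has the conserved densities $F^2+kF^0$. Their differential $\rd F^0\,(k\bs I-\bs B)$ is invertible. By (F3), condition \eqref{eq:H} implies \eqref{eq:S}.
\end{proof}

\subsection{When the Haantjes torsion is enough}

For most dispersion curves, no conservation law is needed to dispense with the second tensor.

\begin{theorem}\label{th:alone}
Suppose that, for generic $u$, the dispersion curve is either a smooth cubic, or a reduced curve each of whose components has degree $d$ and genus $g$ satisfying
\[
d\geq6,\qquad\text{or}\qquad d\geq4\ \text{ and }\ g\geq1 .
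\]
Then \eqref{eq:system} is integrable if and only if $\mathcal H_{\bs L_{k,l}}=0$ for all $k,l$. In particular, for an irreducible dispersion curve this equivalence can fail only if the curve is rational and $n\leq5$.
\end{theorem}

\begin{proof}
Necessity is contained in Proposition \ref{pr:int}. Assume \eqref{eq:H} and let $C$ be a component. It suffices to prove that $\Phi(r;p,q)=0$ when all three points lie on $C$. Indeed, Proposition \ref{pr:form}(ii) then gives $\Omega_r=0$, and we conclude as before.

Let $d\geq6$. By Lemma \ref{lm:basis}(i), the vectors $X_p$ with $p\in C$ span a space of dimension at least six. So $X_p,X_p',\dots,X_p^{(5)}$ are independent at a generic point. Their exterior product is the leading term of that of $X_p,X_p',X_q,X_q',X_r,X_r'$ as the three points coalesce. Hence the latter six vectors are generically independent, and \eqref{eq:Jacobi} gives $\Phi=0$. (This use of the Jacobi identity appears, for non-degenerate Gibbons--Tsarev structures, in \cite[Remark 3.1]{Ode}.)

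Now let $g\geq1$. Fix generic $p,q\in C$, and let $s_1,\dots,s_{d-2}$ be the other points of $C$ on the line through them. By Lemmas \ref{lm:kappa}, \ref{lm:smooth} and \ref{lm:singular}(iii), the vector field $\Phi(r;p,q)\partial_r$ is a holomorphic section of
\[
K^{-1}(p+q-s_1-\dots-s_{d-2}),
\]
where $K$ is the canonical bundle of the normalization of $C$. The degree of this bundle is $6-2g-d$. It is negative, so that $\Phi=0$, unless $g=1$ and $d\leq4$.

If $g=1$ and $d=4$, the bundle is $\mathcal O(2p+2q)\otimes\mathcal O_C(-1)$. It has degree zero and is nontrivial for generic $p,q$. Again $\Phi=0$.

Finally, let $\Gamma_u=C$ be a smooth cubic, with the group law whose origin is a flex, and suppose that $\Phi\not\equiv0$. As a function of $r$, $\Phi$ is an elliptic function with at most simple poles at $p,q$ and a zero at $-p-q$. By Abel's theorem, its other zero is $2p+2q$. Hence, for generic $r$ and $q$, the function $p\mapsto\Omega_r(X_p,X_q)$ vanishes at the four solutions of $2p=r-2q$. This function is a section of the line bundle $\mathcal L$ of \eqref{eq:sheaf}, which has Euler characteristic three and therefore degree three. So it vanishes identically, a contradiction.
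\end{proof}

For these curves, therefore, the diagonalizability of all the travelling wave reductions forces them to be semi-Hamiltonian.

\subsection{A comparison with the theorem of Ferapontov and Khusnutdinova}

In \cite{FK3}, condition \eqref{eq:H} is shown to be equivalent to the existence of sufficiently many two-component reductions. Theorems \ref{th:main} and \ref{th:alone} pass from two-component reductions to reductions with any number of components.

Some hypothesis on the curve is necessary. For $n=2$, the conditions \eqref{eq:H} and \eqref{eq:S} are empty, whereas integrability is not \cite{FK2}. Example 2 of \cite{FK3} satisfies both conditions and is in general not integrable; its dispersion curve is the union of a line and a conic. One might expect irreducibility to be enough for all $n\geq3$. The following example shows that it is not.

\begin{example}\label{ex:three}
Consider the system of conservation laws
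\begin{equation}\label{eq:ex3}
\rho_t+(\rho v)_x=0,\qquad v_t+\Big(\frac{v^2}{2}+\theta\Big)_x=0,\qquad \theta_t+(\theta v)_x=\Big(\frac{\rho^2}{2}\Big)_y ,
\end{equation}
with $\rho\neq0$. Its dispersion curve is an irreducible cubic, and
\[
z_p=\Big(\frac{p^3-\theta p}{\rho^2},\;p-v\Big),\qquad X_p=-\rho\,\partial_\rho+p\,\partial_v-p^2\partial_\theta .
\]
Solving \eqref{eq:fa} (see Appendix \ref{app:ex}), we find
\begin{equation}\label{eq:ex3f}
f_{pq}=\frac{p^2+q^2-\theta}{q-p}=-f_{qp}.
\end{equation}
The vector fields $X_p$ commute and are quadratic in $p$. Hence
\[
D_qX_p-D_pX_q=f_{pq}\,(X_p'+X_q')=\frac{2f_{pq}}{p-q}\,(X_p-X_q).
\]
So \eqref{eq:bracket} holds, with $h_{pq}=h_{qp}=2f_{pq}/(p-q)$. The system satisfies \eqref{eq:H} by Proposition \ref{pr:FK}, and \eqref{eq:S} because it is conservative. However, substitution in \eqref{eq:Phi} gives
\begin{equation}\label{eq:ex3Phi}
\Phi(r;p,q)=\frac{(q-p)(p+q+r)^2}{(p-r)(q-r)}\not\equiv0 .
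\end{equation}
Thus \eqref{eq:ex3} is not integrable. Three distinct points are collinear exactly when $p+q+r=0$, and $\Phi$ vanishes there to second order, in agreement with Lemma \ref{lm:kappa}.
\end{example}

Consequently, four cannot be replaced by three in Theorem \ref{th:main} or in Corollary \ref{cor:cons}. The next example shows that \eqref{eq:S} cannot be removed from Theorem \ref{th:main}.

\begin{example}\label{ex:four}
Let $Q(s)=u^4s^3+u^3s^2+u^2s+u^1$, where $u^1,\dots,u^4$ are the unknowns and $u^4\neq0$. Put $P(s)=Q'(s)^2$ and $\phi=-1/(9u^4)$, and require that
\begin{equation}\label{eq:ex4}
Q(s)_t-s\,Q(s)_x=\phi_y-P(s)\,\phi_x\qquad\text{for all }s .
\end{equation}
The coefficients of $s^4$ agree identically, and the remaining ones form a system \eqref{eq:system} with $n=4$. Its dispersion curve is the irreducible quartic $\lambda=P(\mu)$. Denoting divided differences by square brackets, we have
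\[
z_p=(P(p),p),\qquad X_pQ(s)=P[s,p],\qquad X_p\phi=1 .
\]

Take a generic line $\lambda=\alpha+\beta\mu$, let $p_1,\dots,p_4$ be the roots of $P(p)=\alpha+\beta p$, and set
\[
R^i=Q(p_i)-\beta\phi-\frac{2}{3\beta}\,\nu_i^3,\qquad \nu_i=Q'(p_i).
\]
From $\nu_i^2=\alpha+\beta p_i$ we get $2\nu_i\,\rd\nu_i=\beta\,\rd p_i$. The terms in $\rd p_i$ therefore cancel, and $\rd R^i=(\rd Q)(p_i)-\beta\,\rd\phi$. Hence $X_{p_j}R^i=P[p_i,p_j]-\beta$. This is zero for $j\neq i$ and nonzero for $j=i$. So the $R^i$ are Riemann invariants, and \eqref{eq:H} holds.

On the other hand, $X_qQ'(p)=P[p,p,q]$, and \eqref{eq:fa} gives $f_{pq}=2Q'(p)/(q-p)$. Evaluate \eqref{eq:Phi} at a root $r$ of $Q'$. All the terms vanish except $X_qf_{rp}-X_pf_{rq}$, and so
\[
\Phi(r;p,q)=\frac{2P[r,r,q]}{p-r}-\frac{2P[r,r,p]}{q-r}=\frac{2\,\big(P[r,q]-P[r,p]\big)}{(p-r)(q-r)}\not\equiv0 .
\]
Thus \eqref{eq:ex4} passes the Haantjes test and is not integrable.
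\end{example}

\subsection{An open problem}

For irreducible dispersion curves, the conditions \eqref{eq:H} and \eqref{eq:S} together characterize integrability precisely when $n\geq4$. Condition \eqref{eq:H} alone does so when $n\geq6$, and does not when $n\leq4$. One case is not decided by our results.

\medskip
\noindent\textbf{Problem.} Let $n=5$, and let the dispersion curve be irreducible and rational. Does \eqref{eq:H} imply \eqref{eq:S}?

\section{Appendix}

\subsection{Proof of the identity \texorpdfstring{\eqref{eq:E}}{for the commutator}}\label{app:E}

By \eqref{eq:fa}, $\DD_pz_r=w_pa_{rp}(z_p-z_r)$. Therefore
\begin{align*}
\frac{\DD_q\DD_pz_r}{w_pw_q}
&=(\nabla_qa_{rp})(z_p-z_r)+a_{rp}\big(a_{pq}(z_q-z_p)-a_{rq}(z_q-z_r)\big)\\
&=(\nabla_qa_{rp}-a_{rp}a_{pq})(z_p-z_r)+a_{rp}(a_{pq}-a_{rq})(z_q-z_r).
\end{align*}
Subtracting the same expression with $p$ and $q$ exchanged, we obtain the right-hand side of \eqref{eq:E}. By \eqref{eq:comm}, this difference equals $\Phi\,z_r'$.

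\subsection{Calculations for Example \ref{ex:three}}\label{app:ex}

The second component of \eqref{eq:fa} is $f_{pq}-q=a_{pq}(q-p)$. After multiplication by $\rho^2$, the first one becomes
\[
2p^3-2\theta p+q^2p+f_{pq}(3p^2-\theta)=(f_{pq}-q)(p^2+pq+q^2-\theta).
\]
This is equivalent to $f_{pq}(q-p)(q+2p)=(q+2p)(p^2+q^2-\theta)$, which gives \eqref{eq:ex3f}. Next,
\[
\nabla_qf_{rp}=\frac{q^2}{p-r}+f_{rq}\,\frac{2r+f_{rp}}{p-r}+f_{pq}\,\frac{2p-f_{rp}}{p-r}+\frac{2f_{pq}f_{rp}}{q-p},
\]
and \eqref{eq:ex3Phi} is obtained by subtracting the same expression with $p$ and $q$ exchanged. To disprove integrability, a single value is enough. At $\theta=0$ and $(r,p,q)=(0,1,2)$ we have $f_{rp}=1$, $f_{rq}=2$ and $f_{pq}=5$. Then
\[
\nabla_qf_{rp}=4+2+5+10=21,\qquad \nabla_pf_{rq}=\tfrac12+1-5+20=\tfrac{33}{2},
\]
so that $\Phi=9/2$.

\end{document}
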